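\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype,xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\softO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\etalchar}[1]{$^{#1}$}

\title{Approximate Hamming Convolution via Tensor Sketches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
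For a pattern of length $N$ and a text of length $2N$, we want the Hamming
distances at all alignments, each within relative error $\eps=N^{-a}$.
Uzna\'nski~\cite{source} showed that for any fixed $a\ge0$ a randomized
algorithm finds them in time
\[
 \softO\!\left(N^{\omega(4a)/2}\right),
\]
where $\omega(\cdot)$ is the rectangular matrix multiplication exponent.
We give a simpler proof. Write both strings in rows of length
$\ceil{\sqrt N}$ and apply TensorSketch to the triples (row, column, symbol).
Two convolutions then produce all the sketches, and one matrix product compares
them. The proof assumes only fast multiplication of polynomials and of
matrices. In particular, it does not need the $k$-mismatch algorithm on which
the original proof relies.
\end{abstract}

\section{Introduction and results}
\label{sec:intro}

Write $[n]=\{0,\ldots,n-1\}$, and let $\Ham(X,Y)$ count the positions where two
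strings or arrays of the same shape differ. The \emph{text-to-pattern Hamming
distances} of a pattern $P\in\Sigma^N$ and a text $T\in\Sigma^{2N}$ are
\[
 S[i]=|\{j\in[N]:P[j]\ne T[i+j]\}|,\qquad 0\le i\le N.
\]
An estimate of $S[i]$ has \emph{relative error $\eps$} if it is within
$\eps S[i]$ of $S[i]$. Symbols are integers of size $N^{O(1)}$, the machine is
a word RAM with $\Theta(\log N)$-bit words, and $\softO$ hides factors
$N^{o(1)}$.

\subsection{Main result}

We use two standard subroutines, both on integers of size $N^{O(1)}$. An
$n\times\ceil{n^k}$ matrix can be multiplied by a $\ceil{n^k}\times n$ matrix
in time $\softO(n^{\omega(k)})$. This is the convention of~\cite{source}, and
$\omega(k)\ge\max\{2,1+k\}$. Two polynomials of degree $n\le N^{O(1)}$ can be
multiplied exactly by FFT in time $O(n\log^3N)$~\cite{ss}.

\begin{theorem}[{\cite[Theorem~1.1]{source}}]
\label{thm:main}
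Let $\eps=N^{-a}$, where $a\ge0$ is fixed and $N$ is sufficiently large.
There is a randomized algorithm that runs in time $\softO(N^{\omega(4a)/2})$
and, with probability at least $1-N^{-10}$, estimates all of
$S[0],\ldots,S[N]$ with relative error $\eps$.
\end{theorem}

More precisely, our algorithm computes $O(\log N)$ integer matrix products of
shape $O(\sqrt N)\times O(\eps^{-2})\times O(\sqrt N)$, and everything else
takes worst-case time
\begin{equation}
 O\bigl((N+\eps^{-2}\sqrt N)\log^4N\bigr).               \label{eq:overhead}
\end{equation}
As in~\cite{source}, the constants may depend on $a$ and on the alphabet bound,
but the power of the logarithm does not.

Once the strings are written in rows, every shift becomes a horizontal move of
the pattern together with a vertical move of the text. We hash a cell by adding
random values for its row, its column and its symbol. The pattern never moves
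vertically, so each of its columns can be compressed once and reused at all
shifts. The same holds for each row of the text. On either side, what remains
is a convolution of length $O(\sqrt N)$.

\subsection{Extent of the simplification}

The proof in~\cite{source} permutes position--symbol keys by multiply-shift
hashing. It counts a symmetric difference by pairing keys in a binary tree,
samples tree nodes at all depths with compensating weights, and evaluates their
parities with a two-dimensional range-counting structure. The parity labels are
then encoded so that a matrix product can compare them. Here the single
formula~\eqref{eq:sketch} replaces all these steps. It uses three tables of
independent random numbers, and its values are already the rows and columns to
be multiplied. The one tool we add is the FFT.

For distances up to $\sqrt N$, \cite{source} calls the $k$-mismatch algorithm
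of Clifford, Fontaine, Porat, Sach and Starikovskaya~\cite{cfpss}. A reader who
grants us the same call can stop after Section~\ref{sec:batch}.
Section~\ref{sec:small} replaces it by a short direct argument.

\subsection{Previous work and the origin of the ingredients}

Karloff~\cite{karloff} approximated all the distances in time
$\softO(N\eps^{-2})$. Kopelowitz and Porat~\cite{kp} lowered the exponent of
$1/\eps$ to one, Chan, Jin, Vassilevska Williams and Xu~\cite{cjvx} brought it
below one, and Fischer, Kirkpatrick and Nakos~\cite{fkn} reached $2/3$.
After~\cite{source}, Uzna\'nski~\cite{colored} obtained expected time
$\softO(N+\eps^{-2})$. That result is stronger than Theorem~\ref{thm:main}, and
we do not reprove it. Its proof is longer than the one in~\cite{source}: it
combines a reduction to sparse colored convolution, a recursion over random
primes, and a Fourier estimator evaluated by nonuniform FFTs. We therefore take
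\cite{source} as the benchmark for simplicity.

Dividing a shift between the pattern and the text, and comparing the results by
a rectangular matrix product, goes back to Chan, Golan, Kociumaka, Kopelowitz
and Porat~\cite{cgkkp}. From~\cite{source} we keep the $\sqrt N\times\sqrt N$
table of shifts, the padding that adds a known amount to each distance, and the
separate treatment of distances $O(\sqrt N)$. Clifford and
Starikovskaya~\cite{cs} and Uzna\'nski~\cite{dimred} build Euclidean sketches
of windows from sketches of blocks, handling the two ends of a window
separately.

Our sketch is the TensorSketch of Pagh~\cite{pagh} and Pham and Pagh~\cite{pp},
with the random signs absorbed into the exponents. Lemma~\ref{lem:sketch} is a
version of its known variance bound~\cite[Lemma~2]{anw}, which we prove
directly. In Section~\ref{sec:small}, the alternative between few candidates
and an approximate period is from~\cite{cfpss}, and the use of differences is
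from~\cite{ckp,cgkkp}. Our contribution is the observation that TensorSketch,
applied to strings written in rows, can be evaluated at all the required shifts
in time nearly linear in the size of the strings and the sketches.

\section{Alignments as pairs of arrays}
\label{sec:arrays}

By sorting, rename the symbols so that $\Sigma=[3N]$. Extend $P$ to all integer
positions with one new symbol, and $T$ with another. Put $B=\ceil{\sqrt N}$ and
$m=\ceil{N/B}+1\le B+1$. Write each shift as $i=Bv+u$ with $u\in[B]$ and
$v\in[B+1]$, and define $m\times B$ arrays
\[
 P_u(x,y)=P[Bx+(y-u)],\qquad T_v(x,y)=T[B(x+v)+y],
 \qquad x\in[m],\ y\in[B].
\]
The cell $(x,y)$ compares $P[j]$ with $T[i+j]$ for $j=Bx+y-u$. These values of
$j$ fill the interval $[-u,mB-u)$, which contains $[N]$, and each $j\notin[N]$
gives a mismatch. Hence
\begin{equation}
 \Ham(P_u,T_v)=S[i]+w,\qquad\text{where } w=mB-N\in[B,2B).
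                                                        \label{eq:padding}
\end{equation}
For an interval of rows $R\subseteq[m]$, let $D_R[i]$ be the distance between
$P_u$ and $T_v$ on those rows.

\section{Estimating the distance between two arrays}
\label{sec:sketch}

We work with integer polynomials in $z$ modulo $z^L+1$, and regard them as
coefficient vectors in $\Z^L$ with the usual inner product. Since $z^L=-1$,
every power of $z$ is a signed basis vector. Two powers are orthogonal unless
their exponents agree modulo $L$.

Choose independent uniform values $f(x),g(y),h(c)\in\Z_{2L}$ for all rows $x$,
columns $y$ and symbols $c$. The sketch of an array $X$ on $R\times[B]$ is
\begin{equation}
 \sk(X)=\sum_{x\in R}\sum_{y\in[B]}z^{f(x)+g(y)+h(X(x,y))}.
                                                        \label{eq:sketch}
\end{equation}

\begin{lemma}[Accuracy]\label{lem:sketch}
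For fixed arrays $X,Y$, put $H=\Ham(X,Y)$ and
$Z=\frac12\|\sk(X)-\sk(Y)\|^2$. Then $\E(Z-H)^2\le36H^2/L$.
\end{lemma}
\begin{proof}
Matching cells cancel. Each mismatching cell $(x,y)$ gives two triples
$p=(x,y,c)$, one for each of its symbols, and $\sk(X)-\sk(Y)$ is the sum of the
$2H$ unit vectors $e_p=\pm z^{f(x)+g(y)+h(c)}$. Thus
$2(Z-H)=\sum_{p\ne q}\ip{e_p}{e_q}$ and
\[
 4\,\E(Z-H)^2=\sum_{p\ne q}\sum_{r\ne s}
 \E\bigl[\ip{e_p}{e_q}\ip{e_r}{e_s}\bigr].
\]
Each term is at most $1/L$. Indeed, some random value occurs in the exponent of
$e_p$ but not in that of $e_q$, so $\ip{e_p}{e_q}\ne0$ with probability $1/L$.

It remains to count the nonzero terms. Adding $L$ to $f(x)$ preserves the
distribution and negates exactly the vectors from row $x$. So a term vanishes
unless every row occurs an even number of times among $p,q,r,s$, that is,
unless they split into two pairs, each within one row. The same holds for
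columns. Fix the two pairings, in one of $3\cdot3$ ways. At least one of
$q,r,s$ is paired with $p$ in neither, and its cell together with the cell of
$p$ determines the other two cells. With two symbols per cell, at most
$9\cdot H^2\cdot2^4=144H^2$ terms are nonzero.
\end{proof}

\section{Sketching all alignments}
\label{sec:batch}

From now on, put $\eta=\eps/5$.

\begin{proposition}\label{prop:batch}
Given an interval $R\subseteq[m]$, one can estimate all of
$D_R[0],\ldots,D_R[N]$ with relative error $\eta$ in time
$\softO(N^{\omega(4a)/2})$, with failure probability at most $N^{-11}$.
\end{proposition}
\begin{proof}
Let $L$ be the least power of two with $L\ge144/\eta^2$. In~\eqref{eq:sketch},
sum first over $x$ for the pattern and first over $y$ for the text:
\begin{align*}
 \sk(P_u)&=\sum_{y\in[B]}z^{g(y)}F_{y-u},&
 F_t&=\sum_{x\in R}z^{f(x)+h(P[Bx+t])},\\
 \sk(T_v)&=\sum_{x\in R}z^{f(x)}G_{x+v},&
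 G_t&=\sum_{y\in[B]}z^{g(y)+h(T[Bt+y])}.
\end{align*}
We need $F_t$ and $G_t$ for $O(B)$ values of $t$. Each is a sum of $O(B)$
monomials, so we can write them all down in time $O(B^2+BL)$. Up to reversing
one sequence, each formula on the left is a convolution of two sequences of
$O(B)$ polynomials of degree less than $L$. Pack each sequence into one
polynomial, giving $2L$ coefficients to each entry. Two products of degree
$O(BL)$, followed by reducing each entry modulo $z^L+1$, now give all the
sketches in time $O(BL\log^3N)$.

Let $V$ be the $B\times L$ matrix with rows $\sk(P_u)$, and $W$ the
$L\times(B+1)$ matrix with columns $\sk(T_v)$. Their entries are integers of
absolute value at most $mB$. Our estimate of $D_R[Bv+u]$ is
\[
 \tfrac12\|\sk(P_u)-\sk(T_v)\|^2
 =\tfrac12\|\sk(P_u)\|^2+\tfrac12\|\sk(T_v)\|^2-(VW)_{u,v}.
\]
It is exact if the distance is zero. Otherwise, by Lemma~\ref{lem:sketch} and
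Markov's inequality, it has relative error $\eta$ with probability at least
$3/4$. Take the median of $O(\log N)$ independent repetitions and a union bound
over the shifts.

Since $L=O(B^{4a})$, computing $VW$ takes time $\softO(B^{\omega(4a)})$. The
remaining work is bounded by~\eqref{eq:overhead}, which is also
$\softO(B^{\omega(4a)})$ because $\omega(4a)\ge\max\{2,1+4a\}$.
\end{proof}

The padding $w$ in~\eqref{eq:padding} matters only at shifts whose distance is
small.

\begin{lemma}[Small distances]\label{lem:small}
With the time and failure probability of Proposition~\ref{prop:batch}, one can
find a set $J$ containing every shift with $S[i]<B/2$, and estimate $S[i]$ with
relative error $\eps$ for all $i\in J$.
\end{lemma}

We prove this in Section~\ref{sec:small}. It is also immediate
from~\cite[Theorem~1.1]{cfpss} with $k=B$: that algorithm deterministically
finds all shifts with $S[i]\le k$, and their exact distances, in time
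$(N+k^2)\log^{O(1)}N$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use Lemma~\ref{lem:small} for $i\in J$. For the other shifts, apply
Proposition~\ref{prop:batch} with $R=[m]$ and subtract $w$. These shifts have
$S[i]\ge B/2$, so by~\eqref{eq:padding} the error is at most
$\eta(S[i]+2B)\le5\eta S[i]=\eps S[i]$. The failure probability is at most
$2N^{-11}\le N^{-10}$.
\end{proof}

\section{Handling small distances directly}
\label{sec:small}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
The rows $R=\{1,\ldots,m-3\}$ contain no padding: they hold the pattern
positions in $[B-u,(m-2)B-u)\subseteq[N]$. They omit $3B-w\le2B$ pattern
positions, so $D_R[i]\le S[i]\le D_R[i]+2B$. Apply
Proposition~\ref{prop:batch} to $R$, and let $J$ consist of the shifts whose
estimate is at most $B$. Assume that all the estimates are accurate. Then
$S[i]\ge B/2$ outside $J$, and $S[i]\le4B$ on $J$.

If $|J|\le B$, count the mismatches at the omitted positions directly for each
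$i\in J$, and add them to the estimate of $D_R[i]$. This takes time
$O(B^2)=O(N)$ and leaves an error of at most $\eta S[i]$.

If $|J|>B$, then $J$ contains two shifts $i$ and $i+\rho$ with $1\le\rho\le B$,
and we compute the distances on $J$ exactly. Call two unequal symbols at
distance $\rho$ in a string a \emph{break}. For $\rho\le j<N$, the two shifts
align $T[i+j]$ with $P[j]$ and with $P[j-\rho]$, so the unpadded pattern has at
most $8B$ breaks. The length-$N$ text window at any shift in $J$ differs from
it in at most $4B$ places, and so has at most $16B$ breaks. As
$\max J-\min J\le N$, the windows at $\min J$ and $\max J$ cover all the
others.

Let $\mathbf p_j\in\Z^\Sigma$ be the indicator vector of the symbol $P[j]$ for
$j\in[N]$, and zero for all other integers $j$. Let $\mathbf t_j$ be the
indicator vector of $T[j]$ inside those two windows, and zero outside. Put
$\Delta\mathbf p_j=\mathbf p_j-\mathbf p_{j-\rho}$ and
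$\Delta\mathbf t_j=\mathbf t_j-\mathbf t_{j-\rho}$. A nonzero difference either
is a break or straddles an end of the pattern or of one of the two windows. So
each sequence has at most $32B+4\rho\le36B$ nonzero differences. (If there are
more, some estimate was inaccurate, and we abort.)

The correlation $M[i]=\sum_j\ip{\mathbf p_j}{\mathbf t_{i+j}}$ equals $N-S[i]$
for $i\in J$ and vanishes for $i\le-N$. Expanding the differences gives, for
every integer $i$,
\[
 M[i+\rho]=2M[i]-M[i-\rho]-\sum_j\ip{\Delta\mathbf p_j}{\Delta\mathbf t_{i+j}}.
\]
Each difference has at most two nonzero coordinates. Enumerating the $O(B^2)$
pairs of nonzero differences therefore gives the last sum for all $i$ in time
$O(N)$. The recurrence then yields $M[-N+1],\ldots,M[N]$ from left to right, in
constant time each.
\end{proof}

\section*{AI disclosure}

This note, including its proofs, was produced by the AI model Claude.

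\end{document}
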